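# From emulators to hopsets without dependence on the number of edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aeri, Forster and Grilnberger showed that near-additive emulators imply near-exact hopsets. Their size bound depends on the number of edges $m$, and they asked whether this can be avoided. We remove the dependence and reduce the hopbound. One proof uses new upper and lower bounds, which also give linear-size $(1+\epsilon)$-hopsets with polylogarithmic hopbound for fixed $\epsilon$. A second proof is a direct reduction with hopbound linear in the additive stretch.

## 1. Results

Graphs are undirected, and $d$ denotes distance. An *$(\alpha,\beta)$-emulator* of an unweighted graph is a weighted graph on the same vertices whose distances lie between $d$ and $\alpha d+\beta$. An *$(\alpha,h)$-hopset* of a weighted graph is a set of extra edges, weighted by distance, after whose addition every pair has a path of at most $h$ edges and length at most $\alpha d$.

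Let $S(N,\alpha,\beta)$ be the least $s$ such that every unweighted graph on at most $N$ vertices has an $(\alpha,\beta)$-emulator with at most $s$ edges. Any emulator construction bounds $S$ from above. Throughout, $G$ has $n\ge2$ vertices, $m$ edges and weights in $[1,W]$, and
$$t=\max(1,\beta)/\epsilon .$$
Implied constants are absolute unless subscripted.

### Previous results

Elkin and Neiman [EN20] asked for reductions between near-additive spanners and near-exact hopsets. Kogan and Parter [KP22] obtained emulators and spanners from hopsets. In the other direction, the main theorem of Aeri, Forster and Grilnberger [AFG26] gives a hopset with
$$\text{stretch }\alpha(1+24\epsilon),\quad \text{hopbound }O(\alpha t^2\log (nW)),\quad \text{size }O\big(S(n+mt/\epsilon,\alpha,\beta)\,\epsilon^{-1}\log (nW)\big).$$
In the near-additive case they also replace $\log(nW)$ by $\log(n/\epsilon)$. Their size bound is trivial for dense graphs.

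At size $O(n^{1+1/(2^{k+1}-1)})$ and stretch $1+\epsilon$, the best direct constructions I know have hopbound $O(k/\epsilon)^k$ for hopsets ([HP19]; see also [EN19]) and $\beta=O(k/\epsilon)^{k-1}$ for emulators [EP04, TZ06, HP19]. The recent hopsets of [CLKR26] concern larger stretch.

For size $O(n^{1+1/\kappa})$, the lower bound of Abboud, Bodwin and Pettie [ABP18] is $\beta=\Omega(1/(\epsilon\log\kappa))^{\log_2\kappa-O(1)}$, which is vacuous when $\epsilon\ge1/\log\kappa$. Whether $\beta$ can be polynomial in $\kappa$ is posed as an open question in [EN20, §1.1].

### New results

**Theorem 1.** Let $0<\epsilon\le10^{-4}$ and $\beta\ge1$. Then $G$ has a $(1+10^4\epsilon,\;t^2)$-hopset of size
$$O\big(S(n,1+\epsilon,\beta)\big)+n\,\epsilon^{-O(1)} .$$
The second term can be dropped at the cost of a factor $\epsilon^{-O(1)}\log n$ in the hopbound.

This removes $m$, $W$ and the logarithmic factors from the near-additive case of [AFG26], with a larger constant in the stretch. The proof compares extremal bounds and does not run an emulator algorithm. The next theorem is a direct reduction, and its hopbound is linear in $\beta$.

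**Theorem 2.** Let $0<\epsilon\le10^{-4}$, $\beta\ge1$ and $1\le\kappa\le\log_2 n$. Then $G$ has a $\big(1+O(\epsilon\log\frac1\epsilon),\;O(t+\beta\kappa^2)\big)$-hopset of size
$$O\Big(\sqrt{S(n^2,1+\epsilon,\beta)}\;t^{5/2}\log n\,\log(nW)+n^{1+1/\kappa}\Big).$$

Emulators of size $N^{1+1/\kappa}$ thus give hopsets with the same exponent. Hopbound $\Omega_k(t)$ is necessary for such a reduction at stretch $1+O(\epsilon)$. Indeed, the emulators above have $\beta=O_k(\epsilon^{1-k})$, while hopsets of size $n^{1+1/(2^k-1)-\Omega(1)}$ need $\Omega_k(\epsilon^{-k})$ hops [ABP18].

If dependence on $m$ is allowed, all three parameters of [AFG26] improve, for every $\alpha$.

**Theorem 3.** Let $\alpha\ge1$, $\beta\ge0$ and $0<\epsilon\le1$. Then $G$ has an $\big(\alpha(1+9\epsilon),\;6\max(\alpha,\beta)/\epsilon\big)$-hopset of size $O\big(S(n+mt/\epsilon,\alpha,\beta)\log(nW)\big)$.

Theorem 1 follows from two new unconditional bounds.

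**Theorem 4.** Let $k\ge1$ be an integer and $0<\epsilon\le1$. Then $G$ has a $(1+\epsilon,(576/\epsilon)^k)$-hopset of size $O(n^{1+1/(2^{k+1}-1)})$. If $G$ is unweighted, the same edge set is a $(1+\epsilon,\,48(1728/\epsilon)^{k-1})$-emulator.

**Theorem 5.** Let $\ell\ge3$ and $k\ge1$ be integers. If $\epsilon\le1/(16\ell)$, $\beta\le\ell^k/8$ and $n\ge\ell^{4000k^23^k}$, then
$$S(n,1+\epsilon,\beta)\ge n^{1+\frac{3}{4(2\cdot3^k-1)}} .$$

For $\kappa\ge7$ and $\epsilon\le10^{-4}$, the optimal additive stretch of emulators of size $O(n^{1+1/\kappa})$ is therefore $\kappa^{\Theta(\log(1/\epsilon))}$. This is polynomial in $\kappa$ for fixed $\epsilon$. Taking $k\approx\log_2\log_2 n$ in Theorem 4 gives hopsets with $O(n)$ edges and hopbound $(\log n)^{O(\log(2/\epsilon))}$. For fixed $\epsilon$, the previous bound was $(\log n)^{O(\log\log\log n)}$.

I do not obtain stretch $1+O(\epsilon)$, hopbound $O(t)$ and size $O(S(n,1+\epsilon,\beta))$ simultaneously.

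### Two elementary operations

*Cutting.* For $\lambda>0$, a path of length $L$ can be cut into at most $\max(1,\lceil L/\lambda\rceil)$ vertex-disjoint *pieces* of length at most $\lambda$, with consecutive pieces joined by one edge. To do so, repeatedly remove the longest prefix of length at most $\lambda$ and the next edge.

*Expanding.* In an emulator with $s$ edges, replace each edge of weight at most $w$ by a shortest path of the underlying graph, and discard the other edges. This gives a subgraph with at most $ws$ edges. Every emulator path of length at most $w$ becomes a walk in it of no greater length.

Other notation is local to each section.

## 2. Proof of Theorem 4

We use the Thorup–Zwick construction [TZ06] in the form given by Huang and Pettie. Only the analysis is new.

Take sets $V(G)=A_0\supseteq\dots\supseteq A_k\supseteq A_{k+1}=\emptyset$. Let $H$ join each $a\in A_i$ to every $a'\in A_i$ with $d(a,a')<d(a,A_{i+1})$, and to a nearest vertex of $A_{i+1}$ if one is reachable. By [HP19, §2.1], the sets can be chosen so that $|H|=O(n^{1+1/(2^{k+1}-1)})$.

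Put $p_0(x)=x$, and let $p_{i+1}(x)$ be the chosen vertex of $A_{i+1}$ nearest to $p_i(x)$. Let $r_i(x)$ be the length of the walk $p_0(x),\dots,p_i(x)$ in $H$, or $\infty$ if that walk is undefined.

A shortest path of length $L$ is *$i$-clear* if $r_{i+1}(z)>2L$ for all its vertices $z$. Every shortest path is $k$-clear, and subpaths of $i$-clear paths are $i$-clear.

The usual analysis pays relative error $\Theta(\delta)$ at each of the $k$ levels. We instead postpone any jump that is too short to pay for itself. The parameter $j$ below limits the number of postponements.

Fix $b\in\{0,1\}$. A *link* is an edge of $G$, an edge of $H$, or a $b$-clear path. Put $\delta=\epsilon/12$, $B=3/\delta$, and
$$h(i,j)=2^j(4B)^{i-b},\qquad f(i,j)=4\cdot2^i(2/3)^j .$$

**Lemma 6.** Let $b\le i\le k$ and $j\ge0$. The ends of an $i$-clear path of length $L$ are joined by a walk of at most $h(i,j)$ links whose length exceeds $L$ by at most $\delta(8+f(i,j))L$.

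*Proof.* Induct on $i+j$. The cases $i=b$ and $L=0$ are trivial. Otherwise write $h=h(i,j)$ and $f=f(i,j)$.

Let $x$ and $y$ be the first and last vertices of the path with $r_i\le\delta L$, and put $M=d(x,y)$. Cut the parts strictly before $x$ and strictly after $y$ into pieces of length at most $\delta L/2$. If $x$ does not exist, cut the whole path and put $M=0$.

There are at most $2/\delta+2\le B$ pieces, and each is $(i-1)$-clear. Apply the case $(i-1,j)$ to them. Including the joining edges, this uses at most $B(h(i-1,j)+1)\le h/2$ links, with excess length at most
$$\delta(8+f/2)(L-M).$$

It remains to join $x$ to $y$, if they exist. We have
$$d(p_i(x),p_i(y))\le(1+2\delta)L\le(2-\delta)L<r_{i+1}(x)-r_i(x)=d(p_i(x),A_{i+1}).$$
So $p_i(x)$ and $p_i(y)$ are equal or adjacent in $H$. Passing through them gives a *jump* from $x$ to $y$ with at most $2i+1\le h/2$ edges and excess at most $4\delta L$.

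- If $M\ge L/2$, take the jump. Its excess is at most $8\delta M$.
- If $j=0$, take the jump. Its excess is at most $\delta fL/2$, since $f\ge8$.
- Otherwise apply the case $(i,j-1)$ to the subpath from $x$ to $y$. This uses at most $h/2$ links, with excess at most $\delta(8+3f/2)M$. Since $M<L/2$, we have $(L-M)/2+3M/2\le L$.

In each case the total excess is at most $\delta(8+f)L$. ∎

Take $(i,j)=(k,2k)$. Then $f=4(8/9)^k\le4$, so every pair has a walk of stretch $1+\epsilon$ with at most $4^k(144/\epsilon)^{k-b}$ links.

**Hopsets.** Take $b=0$. The ends of a $0$-clear path are equal or adjacent in $H$, so each link costs at most one hop. This proves the first claim.

**Emulators.** Take $b=1$. It suffices to replace each link by a walk in $H$ with additive error at most $4\cdot3^k$.

For $x,y$ in one component, put $M_i=r_i(x)+r_i(y)+d(x,y)$. If $p_i(x)$ and $p_i(y)$ are neither equal nor adjacent in $H$, then both are within $M_i$ of $A_{i+1}$. Hence $i<k$ and $M_{i+1}\le3M_i$. At the first level where they are equal or adjacent, we get $d_H(x,y)\le2M_i\le2\cdot3^kd(x,y)$. This handles links of length at most $2$.

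On a $1$-clear path of length $L\ge3$, every edge with an endpoint satisfying $r_1>1$ lies in $H$. Let $x,y$ be the first and last vertices with $r_1\le1$, if there are any. Then
$$d(p_1(x),p_1(y))\le L+2\le2L-1<d(p_1(x),A_2).$$
So the jump from $x$ to $y$ exists and has excess at most $4$. ∎

Section 4 needs a constant-stretch bound of a known type [EGN19, BP20].

**Lemma 7.** Add to $H$ an edge from each vertex to a nearest vertex of each $A_i$, at most $kn$ edges in all. The result is a $(21,2\cdot4^k)$-hopset.

*Proof.* Consider a shortest path of length $L>0$ whose vertices are all farther than $16L$ from $A_{i+1}$. We show by induction that its ends have a path of stretch $21$ with at most $2\cdot4^i-1$ hops. The case $i=0$ is immediate, and $i=k$ is the lemma.

Suppose some vertex of the path is within $4L$ of $A_i$. Then the ends are within $5L$ of their nearest vertices $a,a'\in A_i$, and $d(a,a')\le11L<d(a,A_{i+1})$. Three hops of total length at most $21L$ suffice. Otherwise cut the path into at most four pieces of length at most $L/4$ and apply the case $i-1$. ∎

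## 3. Proofs of Theorems 5 and 1

As in [AB17, ABP18], we combine products with Behrend's sphere argument to force a path to use edges of its own. In [ABP18], each level adds long connecting paths, which costs a factor $k$ in $\epsilon$. Here each level cycles through three blocks of coordinates. One block stays fixed while the other two change, so connecting paths are needed only at the bottom level.

### 3.1 The graph

Put $L=\ell^k$, $\lambda_i=\ell^{k-i}$, $K=2\cdot3^k$ and $\mu=100k$. Let
$$E_i=\mathbb R^2\otimes(\mathbb R^3)^{\otimes i},\qquad E_i'=(\mathbb R^3)^{\otimes(k-i)}\otimes\mathbb R^\mu ,$$
so that $E_i\otimes E_i'=\mathbb R^{K\mu}$ for each $0\le i\le k$.

Define curves $u_i:[0,\ell^i]\to E_i$, linear between consecutive integers, by
$$u_0(0)=e_0,\qquad u_0(1)=e_1,\qquad u_{i+1}(g)=u_i(g/\ell)\otimes e_{g\bmod3}\quad(g\text{ an integer}).$$
All values have nonnegative entries summing to $1$. Values at consecutive integers have disjoint supports, so they are linearly independent. For integer $h$, the vector $Lu_k(h)$ is integral, and for every $i$,
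$$u_k(h)\otimes\mathbb R^\mu\subseteq\sum_{j\in\mathbb Z:\ |j-h/\lambda_i|<1}u_i(j)\otimes E_i' .\tag{1}$$
This follows by downward induction on $i$: for integers $g,j$, the inequalities $|g-h/\lambda_{i+1}|<1$ and $|j-g/\ell|<1$ imply $|j-h/\lambda_i|<1$.

For $i<k$, a vector $\omega\in E_i\otimes\mathbb R^3\otimes E'_{i+1}$ has three *level-$i$ slices* $\omega^{(c)}\in E_i\otimes E'_{i+1}$, indexed by $c$ modulo $3$. Let $\Sigma:E_i\otimes E'_{i+1}\to E'_{i+1}$ sum the coordinates of the first factor.

Let $R$ be a positive integer. On $\{1,\dots,R\}^{K\mu}$, each of the $3k$ quantities $\|\Sigma\omega^{(c)}\|^2$ is a positive integer at most $(K\mu R)^2$. So all of them are constant on some subset $\Omega$ with
$$|\Omega|\ge R^{K\mu}/(K\mu R)^{6k}.$$

Form a graph with layers $h=0,\dots,L$. The vertices of layer $h$ are the classes of $\Omega$ modulo $u_k(h)\otimes\mathbb R^\mu$. For each $\omega\in\Omega$ and $h<L$, join the classes of $\omega$ in layers $h$ and $h+1$ by an edge with *label* $\omega$ and *position* $h+\frac12$. By independence, different labels give different edges.

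Now replace each vertex by a *column*: a path of $\ell$ edges, with edges from the previous layer attached at its bottom and edges to the next layer attached at its top. Call the resulting graph $\Lambda$. Each step of a walk in $\Lambda$ ascends or descends by one unit.

The *source* of $\omega$ is the bottom of its column in layer $0$. Its *target* is the top of its column in layer $L$. Their distance is $D=\ell(L+1)+L\le2\ell L$. A walk between them with $b$ descending steps has length $D+2b$.

### 3.2 Avoiding a label is expensive

**Lemma 8.** A walk from the source to the target of $\omega$ that uses no edge labelled $\omega$ has $b\ge L/7$ descending steps.

*Proof.* Let its labelled edges, in order, have labels $\omega_1,\dots,\omega_r$ and positions $\sigma_1,\dots,\sigma_r$. Put $\omega_0=\omega_{r+1}=\omega$, $\sigma_0=-\frac12$ and $\sigma_{r+1}=L+\frac12$.

For $0\le s\le r$, let $h_s$ be the layer of the column visited after exactly $s$ labelled edges. The *increment* $\omega_{s+1}-\omega_s$ lies in $u_k(h_s)\otimes\mathbb R^\mu$, and we say it occurs at layer $h_s$. For real $\tau$, define
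$$X(\tau)=\sum_{s:\ h_s\le\tau}(\omega_{s+1}-\omega_s).$$
Call $(i,j)$ *pinned* if $X(j\lambda_i)\in u_i(j)\otimes E'_i$. By (1), $(0,0)$ is pinned. Since $X(L)=0$, so is $(0,1)$.

An index $s$ with $\sigma_{s+1}=\sigma_s-1$ is a *retreat* at layer $h_s$. It descends a whole column, so there are at most $b/\ell$ retreats.

For $i<k$ and $0\le j<\ell^i$, call $I=[j\lambda_i,(j+1)\lambda_i]$ a *cell*. It is *bad* if at least $|I|/\ell$ retreats occur at layers in its concentric triple $3I$.

**Claim.** If $I$ is not bad and $(i,j)$ and $(i,j+1)$ are pinned, then $(i+1,g)$ is pinned for all $j\ell\le g\le(j+1)\ell$.

*Proof of the claim.* Write $\lambda=\lambda_{i+1}$, $g_0=j\ell$, $g_1=(j+1)\ell$ and $U_g=u_i(g/\ell)\otimes E'_{i+1}$. All slices below are level-$i$ slices.

By (1) at level $i+1$, an increment at layer $h$ changes slice $c$ only if $|h-g\lambda|<\lambda$ for some $g\equiv c\pmod3$. In that case the change lies in $U_g$. Thus, for any integer $g$, increments at layers in
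$$J_g=[(g+1)\lambda,(g+2)\lambda]$$
do not change slice $g$. Let $Y_g$ be the constant value of $X(\tau)^{(g)}$ on $J_g$. For $g_0\le g\le g_1$:

**(a)** $Y_g-Y_{g-3}\in U_g$.

**(b)** The slices of $X(g\lambda)$ with indices $g-2$, $g-1$, $g$ are $Y_{g-2}$, $Y_{g-1}$ and an element of $Y_g+U_g$.

Now let $g_0-2\le g\le g_1-1$, so that $J_g\subseteq3I$. No increment above $J_g$ can precede an increment below $J_g$. Otherwise the walk would retreat at all $\lambda+1$ layers of $J_g$, making $I$ bad. Hence some prefix of the increments contains all those below $J_g$ and none above it. It follows that $Y_g=(\omega_s-\omega)^{(g)}$ for some $s$. Since $\omega_s\in\Omega$,
$$\|\Sigma\omega^{(g)}+\Sigma Y_g\|=\|\Sigma\omega^{(g)}\|.\tag{2}$$

The pinning assumptions, with (a) and (b), give
$$Y_{g_0-2},Y_{g_0-1},Y_{g_0}\in U_{g_0},\qquad Y_{g_1-3},Y_{g_1-2},Y_{g_1-1}\in U_{g_1}.$$
Fix a residue $c$. List the $Y_g$ with $g\equiv c$ and $g_0-2\le g\le g_1-1$, in order, as $Z_1,\dots,Z_p$. Put $Z_0=Z_{p+1}=0$. By (a) and the last display, there are $0=\theta_0<\dots<\theta_p=1$ and vectors $y_s$ such that
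$$Z_{s+1}-Z_s=\big((1-\theta_s)u_i(j)+\theta_su_i(j+1)\big)\otimes y_s\qquad(0\le s\le p).$$
These differences sum to zero, so independence gives $\sum_s\theta_sy_s=0$.

Put $a_s=\Sigma Z_s$. Then $a_{s+1}-a_s=y_s$, and summation by parts gives
$$\sum_{s=1}^p(\theta_s-\theta_{s-1})a_s=0.$$
By (2), $\|a_s\|^2=-2\langle\Sigma\omega^{(c)},a_s\rangle$. Therefore $\sum_s(\theta_s-\theta_{s-1})\|a_s\|^2=0$. So all $a_s$ vanish, hence all $y_s$, and hence all $Z_s$.

Thus $Y_g=0$ for $g_0-2\le g\le g_1-1$. By (b), and by (a) when $g=g_1$, we get $X(g\lambda)\in u_{i+1}(g)\otimes E'_{i+1}$ for $g_0\le g\le g_1$. This proves the claim.

Consider a unit interval $[h,h+1]\subseteq[0,L]$, with $h$ an integer, that is contained in no bad cell. Applying the claim to the cells containing it shows that $(k,h)$ and $(k,h+1)$ are pinned. Also $X(h+1)-X(h)\in u_k(h+1)\otimes\mathbb R^\mu$. Independence gives $X(h)=0$.

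If position $h+\frac12$ occurred only once, say as $\sigma_s$, then $\omega_s-\omega=X(h)=0$, contrary to assumption. So it occurs more than once, and one of these crossings descends. There are therefore at most $b$ such unit intervals.

Finally, among the intervals $3I$ with $I$ bad, take a minimal subfamily with the same union. Each point lies in at most two of its members. So the bad cells cover length at most $3\ell\cdot2\cdot b/\ell=6b$. Hence $L\le7b$. ∎

### 3.3 Proof of Theorem 5

At most $LR^{K-1}$ lines of direction $u_k(h)$ meet the grid $\{1,\dots,R\}^K$. Indeed, each contains a grid point that leaves the grid when $Lu_k(h)$ is added, and this nonnegative integer vector has coordinate sum $L$. So the number of vertices of $\Lambda$ is at most
$$(\ell+1)(L+1)(LR^{K-1})^\mu\le n_R:=L^{\mu+3}R^{(K-1)\mu}.$$

Choose the largest $R$ with $n_R\le n$. The hypothesis says $n\ge L^{20K\mu}$, so $R\ge L^{20}\ge K\mu$. Using $K\ge6$,
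$$n<n_{R+1}\le3n_R\le L^{\mu+4}R^{(K-1)\mu}\le R^{1.02(K-1)\mu}.$$

Take a $(1+\epsilon,\beta)$-emulator of $\Lambda$ with $s$ edges. Every source is within emulator distance $D+L/4\le3\ell L$ of its target. Expand the emulator with $w=3\ell L\le L^3$. Since $L/4<2L/7$, Lemma 8 shows that the expansion contains an edge of every label. Hence $s\ge|\Omega|/L^3$, and
$$\frac sn\ge\frac{R^\mu}{(K\mu R)^{6k}L^{\mu+7}}\ge R^{\mu-12k-\mu/10}=R^{0.78\mu}\ge n^{\frac3{4(K-1)}}.\qquad∎$$

### 3.4 Proof of Theorem 1

Put $\ell=\lfloor1/(16\epsilon)\rfloor\ge625$. Let $k\ge1$ be least with $\ell^k\ge8\beta$. Then $\ell^k\le8\beta\ell\le t$.

Apply Theorem 4 with $2k$ in place of $k$ and error $576/\ell\le10^4\epsilon$. The hopbound is $\ell^{2k}\le t^2$. The size is $O(n\rho)$, where $\rho=n^{1/(2\cdot4^k-1)}$.

- If $n\ge\ell^{4000k^23^k}$, then Theorem 5 gives $n\rho\le S(n,1+\epsilon,\beta)$, because $\frac43(2\cdot3^k-1)\le2\cdot4^k-1$.
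- Otherwise $\rho\le\ell^{4000k^2(3/4)^k}=\epsilon^{-O(1)}$.

This proves the first statement.

In the second case, the size can be made $O(n)$ by the sampling method of [UY91]. Fix a shortest path for each pair. For some $h=O(\rho\log n)$, a random set of $\lceil n/\rho\rceil$ vertices meets every run of $h$ consecutive vertices on these paths with positive probability. Apply Theorem 4, with the same parameters, to the graph on such a set whose weights are the $h$-hop distances in $G$. This gives a hopset for $G$ with the same stretch, at most $h(t^2+2)$ hops and $O(n)$ edges. Since $S(n,1+\epsilon,\beta)\ge n-1$, the second statement follows. ∎

## 4. Proof of Theorem 2

Write $S=S(n^2,1+\epsilon,\beta)\ge n^2-1$, and then round $\beta$ up to an integer. Put
$$q=4\beta,\qquad T=\lfloor\beta/(2\epsilon)\rfloor,\qquad N=\lceil\sqrt{12TS}\rceil,\qquad\nu=\lfloor n^2/(4NT^2)\rfloor\le n .$$
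If $\nu=0$, adding all pairs meets the size bound. So assume $\nu\ge1$.

### 4.1 Rerouting chains through one another

Let $X$ be a set of size $\nu$. A *chain* $P$ is a sequence $x_0,\dots,x_q$ in $X$ whose $q$ steps have positive integer lengths $w_1,\dots,w_q$, of total $w(P)\le T$.

Given a collection $\mathcal Q$ of chains, consider the undirected multigraph formed by the steps of $P$ and of the chains in $\mathcal Q$. We say $\mathcal Q$ *serves* $P$ if this multigraph has a simple path from $x_0$ to $x_q$ that

- has length at most $w(P)+2\beta$,
- has at most $6\beta$ steps, and
- uses at most $3\beta$ steps of $P$.

Parallel copies supplied by $\mathcal Q$ do not count as steps of $P$.

**Lemma 9.** Among any $N$ chains $P_1,\dots,P_N$, with repetitions allowed, at least half are served by the other $N-1$.

*Proof.* We use an alternating product, a device from the lower bounds of [Hes03, AB17]. It has $N^2$ distinguished paths, while its number of vertices is only linear in $N$.

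*The product.* A *station* is a triple $(x,\tau,j)\in X\times\{0,\dots,T\}\times\{0,\dots,q\}$, with *time* $\tau$ and *index* $j$. The chain $P_a$ determines stations $s^a_j=(x_j,w_1+\dots+w_j,j)$.

Define a directed multigraph on pairs of stations. For each $a$ and $1\le j\le q$, include the following arcs. Each has label $a$ and the length of step $j$ of $P_a$.

- Type 1: $(s^a_{j-1},s)\to(s^a_j,s)$, for every station $s$ of index $j-1$.
- Type 2: $(s,s^a_{j-1})\to(s,s^a_j)$, for every station $s$ of index $j$.

Build an undirected unweighted graph $\Gamma$ by representing each arc of length $w$ by its own path on $w$ vertices. Whenever the head of an arc $c$ is the tail of an arc $c'$, join the last vertex of $c$ to the first vertex of $c'$ by a *connector*. The indices force $c$ and $c'$ to have different types. The connector is *owned* by the pair (label of its type 1 arc, label of its type 2 arc).

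The graph $\Gamma$ has at most $2NT\nu(T+1)\le n^2$ vertices. Give the $i$th vertex of an arc height $i$ plus the sum of the two times at its tail. Every edge changes height by exactly one.

*Applying the emulator.* Expand an emulator of $\Gamma$ with threshold $3T$, obtaining a subgraph $\Gamma'$ with at most $3TS\le N^2/4$ edges. We show that if $(a,b)$ owns no edge of $\Gamma'$, then $P_a$ or $P_b$ is served. This suffices, because more than $N/2$ unserved chains would give more than $N^2/4$ owners.

Alternating the steps of $P_a$ and $P_b$ gives an ascending path in $\Gamma$ through $2q$ arcs, of length $L\le2T$. The emulator distance between its ends is at most $L+2\epsilon T+\beta\le L+2\beta\le3T$. So $\Gamma'$ contains a walk between these ends with at most $\beta$ descending steps.

*Counting visits.* Deleting the connectors splits this walk into *visits* to arcs. Regard the first visit as entered at the tail and the last as left at the head. A visit is *forward* (tail to head), *backward* (head to tail), or a *bounce* (entered and left at the same end).

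A backward visit to an arc of length $w$, together with its entering connector, has at least $w$ descending steps. So the backward visits have total arc length at most $\beta$, and there are at most $\beta$ of them. Each bounce is adjacent to a descending connector, so there are at most $2\beta$ bounces.

Each arc raises the sum of the indices by one. Hence forward visits outnumber backward visits by $2q$, and there are at most $2q+4\beta=12\beta$ visits in all.

Call a visit *special* if its arc has type 1 and label $a$, or type 2 and label $b$. Two consecutive visits cannot both be special, since their connector would be owned by $(a,b)$. So at most $6\beta$ visits are special, and one type has at most $3\beta$ of them. Suppose it is type 1; the other case is the same with $P_b$.

*Projecting.* The forward and backward visits of type 1 project to a walk from $s^a_0$ to $s^a_q$ in the first coordinate. Comparing indices, this walk has at most $q+2\beta=6\beta$ steps. Comparing times, its length is at most $w(P_a)+2\beta$. At most $3\beta$ of its steps come from $P_a$. Forgetting times and indices and deleting cycles shows that $P_a$ is served. ∎

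**Corollary 10.** Every finite nonempty family $\mathcal P$ of chains has a subfamily of size $O(N\log(2|\mathcal P|))$ that serves all its members.

*Proof.* Draw $N$ members independently and uniformly. By Lemma 9 and symmetry, the first $N-1$ serve the last with probability at least $1/2$. So some $N-1$ members serve half of $\mathcal P$. Repeat on the unserved members. ∎

### 4.2 The hopset

Choose $X\subseteq V(G)$ of size $\nu$. Start the hopset $F$ with all pairs $(u,v)$ satisfying $d(u,v)<d(u,X)$. Also join each $u$ to a nearest vertex $p(u)\in X$, if one is reachable. For uniformly random $X$, the expected number of these edges is at most $n+n^2/\nu=O(NT^2)$. Fix $X$ attaining this bound.

Treat each scale $D=2^s$, $0\le s\le\lceil\log_2(nW)\rceil$, separately. Put $\Delta=4D/T$.

For each pair with $D/2<d(u,v)\le D$, we maintain a *route*: a vertex sequence from $u$ to $v$, with each step measured by distance in $G$. Every nontrivial step is either an edge of $G\cup F$ of that length or a *gap*. A gap has length at most $\Delta$, and both its ends are within $2\Delta$ of $X$.

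**Initial routes.** Cut a shortest path into pieces of length at most $\Delta$, and replace each piece by one step $(x,y)$. If $d(x,X)>\Delta$, this step is trivial or in $F$. Otherwise declare it a gap. The route has length $d(u,v)\le T\Delta/4$, at most $2T$ steps and at most $T$ gaps.

We perform $J=\lceil\log_{4/3}(1/\epsilon)\rceil$ rounds. Each will add at most $26\beta\Delta$ to the length of a route. Since $T\ge\beta/(4\epsilon)$ and $\epsilon\le10^{-4}$,
$$T/4+26\beta J\le T.\tag{3}$$

**One round.** Leave routes with fewer than $q$ gaps unchanged. In a route with $g\ge q$ gaps, divide the gaps into $q$ nonempty consecutive groups of size at most $\lceil g/q\rceil$. Let $z_0$ be the start of the first gap, and let $z_j$ be the end of the last gap of group $j$. Let $R_j$ be the part of the route from $z_{j-1}$ to $z_j$, with length $|R_j|$.

Form $P=(p(z_0),\dots,p(z_q))$ with $w_j=\lceil|R_j|/\Delta\rceil+4$. Then
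$$w(P)\le\sum_j|R_j|/\Delta+20\beta\le T,$$
by (3) and because at most $J-1$ rounds have passed. So $P$ is a chain. Its step $j$ is realised by the sequence $p(z_{j-1}),R_j,p(z_j)$, of length at most $w_j\Delta$.

Apply Corollary 10 to the at most $n^2$ chains of this round. Add all steps of the resulting subfamily to $F$, weighted by distance in $G$.

In each route, replace the part from $z_0$ to $z_q$ as follows. Go to $p(z_0)$, follow the serving path to $p(z_q)$, and go to $z_q$. Implement the steps of $P$ on this path by their realisations, reversed if necessary, and the other steps by the new edges of $F$.

The serving path is simple, so each $R_j$ is used at most once. Therefore:

- The length grows by at most $(20\beta+2\beta+4)\Delta\le26\beta\Delta$.
- The number of steps grows by at most $12\beta+2$.
- At most $3\beta\lceil g/q\rceil\le\frac34g+3\beta$ gaps remain.

The bound $\frac34g+3\beta$ also holds for unchanged routes.

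**Finishing.** After $J$ rounds, each route has at most $12\beta+(3/4)^JT\le13\beta$ gaps. Add to $F$ the hopset of Lemma 7, for the least $k\ge1$ with $2^{k+1}-1\ge\kappa$. Replace each remaining gap by $O(\kappa^2)$ hops of total length at most $21\Delta$.

By (3), the resulting walk has $O(T+\beta\kappa^2)$ hops. Its excess length is $O(J\beta\Delta)=O(\epsilon\log\frac1\epsilon)\,d(u,v)$.

Each scale adds $O(JNq\log n)=O(NT\log n)$ edges. The total size is
$$O\big(NT^2+NT\log n\log(nW)+n^{1+1/\kappa}+kn\big),$$
which is within the stated bound. ∎

## 5. Proof of Theorem 3

We use the subdivision and projection of [AFG26], but handle a whole shortest path with one emulator.

Fix a scale $D=2^s$ as above. Put $L=\max(\alpha,\beta)/(\alpha\epsilon)\le t$ and $\Delta=D/L$. Subdivide each edge of weight $w\le D$ into $\lceil w/(\epsilon\Delta)\rceil$ equal parts. The resulting graph $\tilde G$ has at most $n+mt/\epsilon$ vertices.

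Let $\Gamma$ be the unweighted graph joining vertices at distance at most $(1+\epsilon)\Delta$ in $\tilde G$, and take an $(\alpha,\beta)$-emulator of $\Gamma$. The *origins* of a subdivision vertex are the two ends of its edge. An original vertex is its own origin. For each emulator edge $xy$, add to the hopset the at most four pairs joining an origin of $x$ to an origin of $y$. Summing over scales gives the size bound.

Let $D/2<d=d(u,v)\le D$. A shortest $u$–$v$ path in $\tilde G$ has only edges of length at most $\epsilon\Delta$. Advancing greedily along it gives $d_\Gamma(u,v)\le d/\Delta+1$. So the emulator has a $u$–$v$ path of weight at most $\alpha d/\Delta+\alpha+\beta$. Emulator edges have weight at least $1$, so this path has $h\le3\max(\alpha,\beta)/\epsilon$ edges.

Replace each of these edges by a shortest path in $\tilde G$. Since $(\alpha+\beta)\Delta\le2\alpha\epsilon D\le4\alpha\epsilon d$, the resulting walk has length at most
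$$(1+\epsilon)\big(\alpha d+(\alpha+\beta)\Delta\big)\le\alpha(1+9\epsilon)d .$$

On each of the $h$ shortest paths, mark the first and last original vertex, if there is one. These are origins of the two ends of that path, so they are equal or joined by a hopset edge. Between the last mark of one path and the next mark, the walk meets no other original vertex. It therefore returns to the same vertex or traverses one edge of $G$.

The marks thus give a $u$–$v$ walk of no greater length with at most $2h$ hops. ∎
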